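\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Accelerated Convergence of Underdamped Langevin Dynamics:\\
A Short Proof via the Heat Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

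\begin{document}
\maketitle

\begin{abstract}
Let $(Q_t,P_t)$ be an underdamped Langevin diffusion with log-concave target $\pi\propto e^{-V}$. Borkowski and N\"usken proved that, for explicit reference measures $\Pi_0$ and $\Pi_\tau$,
\[
\KL(\Law(Q_t)\|\pi)\le e^{-\sqrt\sigma t}\KL(\Law(Q_0,P_0)\|\Pi_0)
\]
when $V$ is $\sigma$-strongly convex and the friction is $2\sqrt\sigma$, and that
\[
\KL(\Law(Q_t)\|\pi)\le \frac{\tau^2}{t^2}\KL(\Law(Q_\tau,P_\tau)\|\Pi_\tau)
\]
when $V$ is convex and the friction is $3/t$. We give one short proof of both bounds, with the same constants and under fewer hypotheses. It rests on an inequality for the change in the Wasserstein distance to $\pi$ under an arbitrary random step, which follows by duality from a one-line energy estimate for the heat equation. No transport map is differentiated, and no Monge--Amp\`ere equation, characteristic flow or regularisation of the dynamics is needed.
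\end{abstract}

\section{Introduction}

Given a potential $V:\R^d\to\R$, a friction $\gamma_t>0$ and a standard Brownian motion $W$, consider the underdamped Langevin dynamics
\begin{subequations}\label{eq:UL}
\begin{align}
\dd Q_t&=P_t\dd t,\\
\dd P_t&=-\nabla V(Q_t)\dd t-\gamma_tP_t\dd t+\sqrt{2\gamma_t}\dd W_t.
\end{align}
\end{subequations}
Its equilibrium is $\Pi=\pi\otimes\N(0,I_d)$, where $\pi(\dd q)=Z^{-1}e^{-V(q)}\dd q$. For sampling, the question is how quickly the law of the position $Q_t$ approaches $\pi$. Borkowski and N\"usken \cite{BN} answered it for two classical choices of friction. We reprove their two theorems, in which $r_t$ is the Wasserstein-2 optimal transport map from $\Law(Q_t)$ to $\pi$.

\begin{theorem}[Strongly convex potentials]\label{thm:sc}
Let $V\in C^1(\R^d)$ be $\sigma$-strongly convex with $\sigma>0$, let $\gamma_t=2\sqrt\sigma$, and suppose that Assumption~\ref{ass} below holds with $\tau=0$. Then
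\[
\KL(\Law(Q_t)\|\pi)\le e^{-\sqrt\sigma t}\KL(\Law(Q_0,P_0)\|\Pi_0),\qquad t\ge0,
\]
where $\Pi_0(\dd q,\dd p)=\pi(\dd q)\,\N\big(\sqrt\sigma(r_0(q)-q),I_d\big)(\dd p)$.
\end{theorem}

\begin{theorem}[Convex potentials]\label{thm:c}
Let $V\in C^1(\R^d)$ be convex, let $\gamma_t=3/t$, and suppose that Assumption~\ref{ass} below holds with an initial time $\tau>0$. Then
\[
\KL(\Law(Q_t)\|\pi)\le \frac{\tau^2}{t^2}\KL(\Law(Q_\tau,P_\tau)\|\Pi_\tau),\qquad t\ge\tau,
\]
where $\Pi_\tau(\dd q,\dd p)=\pi(\dd q)\,\N\big(2\tau^{-1}(r_\tau(q)-q),I_d\big)(\dd p)$.
\end{theorem}

\begin{remark}
Assumption~\ref{ass} asks only for second moments and a positive classical density. It is implied by the standing assumption of \cite{BN} (see Remark~\ref{rem:ass}), so the statements above contain Theorems~1.1 and~1.2 of that paper.
\end{remark}

The difficulty in both theorems is to control the second time derivative of $\W^2(\Law(Q_t),\pi)$. The existing arguments do this by following the flow of the conditional mean velocity and pairing the conditional velocity covariance with the Jacobian $\nabla r_t$. Neither the flow nor the Jacobian is regular in general, and much of the work goes into dealing with that. Our proof uses neither. It takes the entire increment $Q_{t+h}-Q_t$ and compares it, in KL divergence, with a Gaussian step.

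\medskip
\noindent\textbf{Outline.} Section~\ref{sec:opt} recalls the Euclidean argument that we imitate, Section~\ref{sec:heur} explains the idea, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} lists the assumptions and the standard facts we use. The proof occupies Sections~\ref{sec:step} and~\ref{sec:dyn}. The Appendix verifies the usual entropy dissipation inequality under our assumptions.

\medskip
\noindent\textbf{Notation.} We write $\mu_t=\Law(Q_t,P_t)$, $\rho_t=\Law(Q_t)$ and $R_t=r_t(Q_t)$, so that $R_t\sim\pi$. Measures are identified with their Lebesgue densities, $\Ent(\nu)=\int\nu\ln\nu$, and $g_s$ is the density of $\N(0,sI_d)$. The set $\mathcal P_2$ of probability measures on $\R^d$ with finite second moment carries the Wasserstein distance $\W$. For $\sigma\ge0$, we call $V$ $\sigma$-strongly convex if $V-\frac\sigma2\|\cdot\|^2$ is convex; thus $\sigma=0$ is the convex case.

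\subsection{Connection to convex optimisation on $\R^d$}\label{sec:opt}

Without the noise, \eqref{eq:UL} is Polyak's ODE \cite{Polyak} for $\gamma_t=2\sqrt\sigma$ and Nesterov's ODE \cite{SBC} for $\gamma_t=3/t$. Along a solution $(q_t,p_t)$, and for a minimiser $q^*$ of $V$, put
\[
S=V(q)-V(q^*),\quad K=\tfrac12\|p\|^2,\quad H=S+K,\quad w=\tfrac12\|q-q^*\|^2,\quad C=\langle p,q-q^*\rangle .
\]
Differentiation and $\sigma$-strong convexity give
\begin{equation}\label{eq:three}
\dot H\le-2\gamma K,\qquad \dot w=C,\qquad \dot C\le 2K-S-\gamma C-\sigma w.
\end{equation}
The classical Lyapunov analysis \cite{SBC,WRJ} uses only these three relations. It applies them to $H+cC+c^2w=S+\frac12\|p+c(q-q^*)\|^2$, with $c=\sqrt\sigma$ or $c=2/t$.

We shall prove that \eqref{eq:three} holds unchanged for the diffusion \eqref{eq:UL}, with the definitions
\begin{equation}\label{eq:dict}
\begin{gathered}
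S_t=\KL(\rho_t\|\pi),\qquad K_t=\KL(\mu_t\|\rho_t\otimes\N(0,I_d)),\qquad H_t=\KL(\mu_t\|\Pi)=S_t+K_t,\\
w_t=\tfrac12\W^2(\rho_t,\pi),\qquad C_t=\E\langle P_t,Q_t-R_t\rangle,
\end{gathered}
\end{equation}
which are in force from now on. Starting from rest corresponds to $K=C=0$, and leads to the two corollaries of \cite{BN}.

\begin{corollary}\label{cor}
Suppose that the initial velocity is standard Gaussian and independent of the initial position. In the settings of Theorems~\ref{thm:sc} and~\ref{thm:c}, respectively,
\[
\KL(\rho_t\|\pi)\le e^{-\sqrt\sigma t}\Big(\KL(\rho_0\|\pi)+\frac\sigma2\W^2(\rho_0,\pi)\Big),
\qquad
\KL(\rho_t\|\pi)\le\frac{\tau^2\KL(\rho_\tau\|\pi)+2\W^2(\rho_\tau,\pi)}{t^2}.
\]
\end{corollary}

\subsection{Heuristics for the third relation}\label{sec:heur}

The first two relations in \eqref{eq:three} are standard. To see where the third comes from, move a random point $Q$ by a random step $\xi$. If $\xi$ is an independent $\N(0,\eps I_d)$ variable, this is a step of the heat flow. The evolution variational inequality for that flow \cite{AGS} says that $\frac12\W^2(\cdot,\pi)$ increases by at most $\frac\eps2\big(\Ent(\pi)-\Ent(\Law(Q+\xi))\big)$. Proposition~\ref{prop:step} extends this to \emph{every} step $\xi$, at the price of two more terms: the first variation $\E\langle\xi,Q-r(Q)\rangle$, where $r$ is the optimal map to $\pi$, and $\eps$ times the KL divergence of the step from an independent Gaussian one.

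Now take $Q=Q_t$, $\xi=hP_t$ and $\eps=h^2$. The first variation is $hC_t$, and the KL divergence is exactly $K_t$. Free flight therefore contributes at most $2K_t+\Ent(\pi)-\Ent(\rho_t)$ to $\ddot w_t$. The force and the friction contribute $-\E\langle\nabla V(Q_t),Q_t-R_t\rangle-\gamma_tC_t$, and convexity of $V$ turns the sum into the right-hand side in \eqref{eq:three}.

\paragraph{Proof roadmap.} We first prove the inequality for a random step (Section~\ref{sec:step}). Girsanov's theorem then shows that the true increment $Q_{t+h}-Q_t$ costs at most $O(h)$ more in KL divergence than $hP_t$ (Section~\ref{sec:cost}). Letting $h\to0$ gives the third relation (Section~\ref{sec:evol}), and the Euclidean computation finishes the proof (Section~\ref{sec:final}).

\subsection{Related work}\label{sec:related}

\paragraph{Accelerated convergence of underdamped Langevin dynamics.}
A rate of order $\sqrt\sigma$ was obtained in $L^2$ by Cao, Lu and Wang \cite{CLW}, and in KL divergence by Lu \cite{Lu}, who introduced $C_t$ as a corrector for the entropy; see also \cite{LiLu1,Monmarche}. Theorems~\ref{thm:sc} and~\ref{thm:c}, and the Lyapunov functional of Section~\ref{sec:final}, are due to Borkowski and N\"usken \cite{BN}. Their proof passes through a two-player game. Its analytic core consists of the differentiation of a Brenier map transported along a characteristic flow, a stability estimate for such maps, the Monge--Amp\`ere equation and the Cram\'er--Rao inequality.

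\paragraph{Second-order inequalities for the Wasserstein distance.}
The third relation in \eqref{eq:three} is not new. Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} derived a version for the Hamiltonian flow. Bou-Rabee \cite{BR2} treats free flight by smoothing the position law and following the conditional mean velocity; see also the discrete-time analysis in \cite{BR1}. The closest result is the kinetic evolution variational inequality of Li and Lu \cite[Theorem~1.2]{LiLu2}, who also explain the analogy with the heavy-ball equation. It contains the third relation for smooth $V$ and constant friction, so that for smooth $V$ it yields Theorem~\ref{thm:sc} through the computation in Section~\ref{sec:final}. Their proof combines a Wasserstein acceleration inequality from \cite{LiLu1}, an integration by parts against the distributional Jacobian of the Brenier map, and a construction of smooth approximating paths. It also covers controlled equations and semiconvex potentials, which we do not consider, and does not assume a classical solution.

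Our contribution is a proof of the third relation in which Lemma~\ref{lem:heat}, Proposition~\ref{prop:step} and Lemma~\ref{lem:girsanov} replace this machinery. It applies directly to $C^1$ potentials and time-dependent friction.

\paragraph{Heat kernel bounds and entropic transport.}
Lemma~\ref{lem:heat} is the integrated maximum principle of Gaffney, Davies and Grigor'yan \cite{Gaffney,Davies,Grigoryan}. Inequality \eqref{eq:schr} is a form of the known lower bound on the Schr\"odinger cost by the Wasserstein distance and the marginal entropies. That bound is usually derived from a Benamou--Brenier formula; see \cite[Section~5]{DLR} and \cite{EMR,GLR}. Tilting a Gaussian kernel by Kantorovich potentials appears in \cite{Pal}, and Hopf--Lax duality is combined with diffusion semigroups in \cite{BoGL,BaGL}. We prove both statements in full. To our knowledge, they have not previously been used to obtain the third relation.

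\section{Assumptions and preliminaries}\label{sec:prelim}

\begin{assumption}[Regularity]\label{ass}
The potential $V\in C^1(\R^d)$ is $\sigma$-strongly convex for some $\sigma\ge0$, and $Z=\int e^{-V}<\infty$. The friction is positive and $C^1$ on $[\tau,\infty)$, where $\tau\ge0$. The process $(Q_t,P_t)_{t\ge\tau}$ is a non-explosive solution of \eqref{eq:UL} such that
\begin{enumerate}
\item[i)] the function $t\mapsto\E\big[\|Q_t\|^2+\|P_t\|^2+\|\nabla V(Q_t)\|^2\big]$ is locally bounded on $[\tau,\infty)$;
\item[ii)] $\mu_t$ has a strictly positive density, which is a classical solution on $[\tau,\infty)\times\R^{2d}$ of
\begin{equation}\label{eq:FP}
\partial_t\mu_t=-p\cdot\nabla_q\mu_t+\nabla V\cdot\nabla_p\mu_t+\gamma_t\nabla_p\cdot(p\mu_t+\nabla_p\mu_t).
\end{equation}
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:ass}
Both conditions are contained in \cite[Assumption~1(i)]{BN}. We do not need the Gaussian-weighted bounds on the density and its derivatives or the Fisher information bound imposed there, nor any of \cite[Assumption~1(ii)]{BN}, which concerns the characteristic flow. Equation \eqref{eq:FP} is used only in Lemma~\ref{lem:diss}.
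\end{remark}

A convex $V$ with $Z<\infty$ satisfies $V(q)\ge a\|q\|-b$ for some $a,b>0$. Hence $\pi\in\mathcal P_2$, $V\in L^1(\pi)$, and $\Ent(\pi)$ is finite. The maps $r_t$ exist by Brenier's theorem \cite[Theorem~2.12]{Villani}.

\paragraph{Standard facts.}
\begin{enumerate}
\item[(F1)] \emph{Hopf--Lax formula and Kantorovich duality.} For a bounded Lipschitz function $\psi$, set $\psi_0=\psi$ and $\psi_s(y)=\inf_x\{\psi(x)+\|x-y\|^2/(2s)\}$. Then $(s,y)\mapsto\psi_s(y)$ is bounded and Lipschitz, and $\partial_s\psi_s=-\frac12\|\nabla\psi_s\|^2$ almost everywhere \cite[Section~3.3.2]{Evans}. For $\nu\in\mathcal P_2$ and $\eps>0$,
\[
\frac1{2\eps}\W^2(\nu,\pi)=\sup_\psi\Big\{\int\psi_\eps\dd\pi-\int\psi\dd\nu\Big\},
\]
the supremum being over bounded Lipschitz $\psi$. This is \cite[Theorem~1.3]{Villani}, since the $c$-transform of a bounded function is bounded and Lipschitz.

\item[(F2)] \emph{KL divergence} \cite{DE}. It satisfies the chain rule, does not increase under measurable maps, and is weakly lower semicontinuous. Moreover, $\int F\dd\mu\le\KL(\mu\|m)+\ln\int e^F\dd m$ for $F\in L^1(\mu)$. Writing $\Ent(\nu)=\KL(\nu\|g_1)+\int\ln g_1\dd\nu$ shows that $\Ent$ is lower semicontinuous on $(\mathcal P_2,\W)$ and bounded below on bounded sets.

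\item[(F3)] \emph{Girsanov bound.} Let $B$ be a Brownian motion on $[0,h]$ for some filtration, $\mathbb W$ its law, $u$ a progressively measurable process, and $\zeta$ a random vector measurable at time $0$. Then
\[
\KL\Big(\Law\Big(\zeta,B+\int_0^\cdot u_s\dd s\Big)\,\Big\|\,\Law(\zeta)\otimes\mathbb W\Big)\le\frac12\int_0^h\E\|u_s\|^2\dd s.
\]
This is F\"ollmer's bound \cite[Proposition~1]{Lehec}, applied conditionally on $\zeta$. It needs no Novikov condition.

\item[(F4)] \emph{Gaussian log-Sobolev inequality} \cite{Gross}. Every positive $C^1$ probability density $\nu$ satisfies $\KL(\nu\|g_1)\le\frac12\int\|\nabla\ln(\nu/g_1)\|^2\dd\nu$.
\end{enumerate}

\paragraph{Differential inequalities.}
For locally bounded measurable functions on $[\tau,\infty)$, we write $\dot f\le k$ if $f_t-f_s\le\int_s^tk_u\dd u$ for \emph{all} $\tau\le s\le t$. Such inequalities can be added. If $a\ge0$ is $C^1$, Stieltjes integration by parts shows that $\dot f\le k$ implies $\frac{\dd}{\dd t}(af)\le\dot af+ak$ in the same sense.

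The first relation in \eqref{eq:three} is the usual entropy dissipation combined with (F4). A proof under Assumption~\ref{ass} is given in the Appendix.

\begin{lemma}[Entropy dissipation]\label{lem:diss}
Under Assumption~\ref{ass}, if $H_\tau<\infty$, then $H$ is non-increasing and $\dot H\le-2\gamma K$.
\end{lemma}

\section{A transport inequality for a random step}\label{sec:step}

This section does not involve the dynamics. It uses only that $\pi\in\mathcal P_2$ has a positive density and finite entropy.

\begin{lemma}[Integrated maximum principle]\label{lem:heat}
For bounded Lipschitz $\psi$, $u\in L^2(\R^d)$ and $\eps>0$,
\[
\big\|e^{\psi_\eps}(g_\eps*u)\big\|_{L^2}\le\big\|e^{\psi}u\big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The weights are bounded, so by density we may take $u\in C_c^\infty(\R^d)$. Then $u_s=g_s*u$ solves $\partial_su_s=\frac12\Delta u_s$ and is a Schwartz function, uniformly for $s\in[0,\eps]$. By (F1), $s\mapsto\int e^{2\psi_s}u_s^2$ is Lipschitz, and one integration by parts gives, for almost every $s$,
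\[
\frac{\dd}{\dd s}\int e^{2\psi_s}u_s^2=\int e^{2\psi_s}\big(u_s\Delta u_s-u_s^2\|\nabla\psi_s\|^2\big)=-\int e^{2\psi_s}\|\nabla u_s+u_s\nabla\psi_s\|^2\le0.\qedhere
\]
\end{proof}

\begin{proposition}[One-step inequality]\label{prop:step}
Let $Q$ and $\xi$ be square-integrable random vectors. Suppose that $\rho=\Law(Q)$ has a density and that $\nu=\Law(Q+\xi)$ has finite entropy. Let $r$ be the optimal transport map from $\rho$ to $\pi$. Then, for every $\eps>0$,
\begin{equation}\label{eq:step}
\begin{split}
\tfrac12\W^2(\nu,\pi)-\tfrac12\W^2(\rho,\pi)\le{}&\E\langle\xi,Q-r(Q)\rangle+\tfrac\eps2\big(\Ent(\pi)-\Ent(\nu)\big)\\
&+\eps\KL\big(\Law(Q,\xi)\,\|\,\rho\otimes\N(0,\eps I_d)\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $X=Q+\xi$. We compare $\Law(Q,X)$ with $m(\dd q,\dd x)=\rho(\dd q)\,g_\eps(x-r(q))\dd x$, a Gaussian step taken from $r(q)$. For bounded Lipschitz $\psi$, let
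\[
F(q,x)=\psi_\eps(r(q))-\psi(x)+\tfrac12\ln\nu(x)-\tfrac12\ln\pi(r(q)).
\]
Since $r_\#\rho=\pi$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:heat} give
\[
\int e^F\dd m=\int\sqrt{\pi}\;e^{\psi_\eps}\,\big(g_\eps*(e^{-\psi}\sqrt\nu)\big)\dd y\le\|\sqrt\pi\|_{L^2}\|\sqrt\nu\|_{L^2}=1.
\]
Hence $\E F(Q,X)\le\KL(\Law(Q,X)\|m)$ by (F2). Taking the supremum over $\psi$ and using (F1),
\begin{equation}\label{eq:schr}
\frac1{2\eps}\W^2(\nu,\pi)+\frac12\big(\Ent(\nu)-\Ent(\pi)\big)\le\KL(\Law(Q,X)\|m).
\end{equation}
Moving the centre of the Gaussian from $r(q)$ to $q$ shows that the right-hand side equals
\[
\KL\big(\Law(Q,\xi)\,\|\,\rho\otimes\N(0,\eps I_d)\big)+\frac1{2\eps}\E\big[\|X-r(Q)\|^2-\|\xi\|^2\big].
\]
The last expectation is $\W^2(\rho,\pi)+2\E\langle\xi,Q-r(Q)\rangle$. Multiplying by $\eps$ gives \eqref{eq:step}.
\end{proof}

\section{From random steps to underdamped Langevin dynamics}\label{sec:dyn}

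Assumption~\ref{ass} holds throughout this section. In Sections~\ref{sec:cost} and~\ref{sec:evol} we also suppose that $H_\tau<\infty$. Then $S_t$ and $K_t$ lie in $[0,H_\tau]$ by Lemma~\ref{lem:diss}. We have
\begin{equation}\label{eq:free}
S_t=\Ent(\rho_t)-\Ent(\pi)+\E V(Q_t)-\E V(R_t).
\end{equation}
As $V$ is bounded below, it follows from this and (F2) that $\Ent(\rho_t)$ and $\E V(Q_t)$ are locally bounded. For $t\ge\tau$ and $0<h\le1$, we write $\xi=Q_{t+h}-Q_t$. All $O(\cdot)$ terms are locally uniform in $t$; the $o(\cdot)$ terms refer to fixed $t$.

\subsection{Cost of a short step}\label{sec:cost}

\begin{lemma}\label{lem:girsanov}
There is a positive number $\eps=h^2+O(h^3)$ such that
\[
\KL\big(\Law(Q_t,\xi)\,\|\,\rho_t\otimes\N(0,\eps I_d)\big)\le K_t+O(h).
\]
\end{lemma}

\begin{proof}
For $s\in[t,t+h]$, absorb the force into the noise by setting
\[
\widetilde W_s=W_s-W_t-\int_t^s\frac{\nabla V(Q_u)}{\sqrt{2\gamma_u}}\dd u.
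\]
By the chain rule and (F3),
\[
\KL\big(\Law(Q_t,P_t,\widetilde W)\,\|\,\rho_t\otimes\N(0,I_d)\otimes\mathbb W\big)\le K_t+\int_t^{t+h}\frac{\E\|\nabla V(Q_s)\|^2}{4\gamma_s}\dd s=K_t+O(h).
\]
Since $\dd P_s=-\gamma_sP_s\dd s+\sqrt{2\gamma_s}\dd\widetilde W_s$, the step $\xi=\int_t^{t+h}P_s\dd s$ is a fixed continuous linear function of $(P_t,\widetilde W)$. Under the product reference measure, this linear equation defines a centred Gaussian process that is independent of the initial position and has covariance $\exp(-|\int_u^s\gamma|)I_d$. Its time integral therefore has law $\N(0,\eps I_d)$, with
\[
\eps=\int_t^{t+h}\!\!\int_t^{t+h}\exp\Big(-\Big|\int_u^s\gamma_v\dd v\Big|\Big)\dd u\dd s=h^2+O(h^3).
\]
The claim follows because the map $(Q_t,P_t,\widetilde W)\mapsto(Q_t,\xi)$ does not increase the KL divergence.
\end{proof}

\subsection{Evolution of the Wasserstein distance}\label{sec:evol}

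\begin{proposition}[Second and third relations]\label{prop:second}
The function $w$ is locally Lipschitz with $\dot w=C$ almost everywhere, and
\[
\dot C\le G:=2K-S-\gamma C-\sigma w.
\]
\end{proposition}

\begin{proof}
\emph{First order.} By \eqref{eq:UL} and Assumption~\ref{ass}~i), $t\mapsto P_t$ is continuous in $L^2$, so $t\mapsto Q_t$ is $C^1$ in $L^2$. Thus $t\mapsto\rho_t$ is locally Lipschitz for $\W$, and $w$ is locally Lipschitz. The pair $(Q_s,R_t)$ couples $\rho_s$ and $\pi$, optimally when $s=t$. Hence, for every $t\ge\tau$,
\begin{equation}\label{eq:touch}
w_s\le\tfrac12\E\|Q_s-R_t\|^2=w_t+(s-t)C_t+o(|s-t|)\qquad\text{as }s\to t.
\end{equation}
In particular, $\dot w_t=C_t$ at every $t>\tau$ where $w$ is differentiable. Since $H$ is monotone and $S$ is lower semicontinuous, $G$ is measurable; it is also locally bounded.

\emph{Second order.} Integrating \eqref{eq:UL} twice gives
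\[
\xi=hP_t-\int_t^{t+h}(t+h-s)\big(\nabla V(Q_s)+\gamma_sP_s\big)\dd s+\int_t^{t+h}(t+h-s)\sqrt{2\gamma_s}\dd W_s.
\]
The stochastic integral is orthogonal to $Q_t-R_t$. The process $\nabla V(Q_s)+\gamma_sP_s$ has continuous paths and is locally bounded in $L^2$, so it is weakly continuous in $L^2$. Therefore $\E\langle\xi,Q_t-R_t\rangle=hC_t+O(h^2)$ and, more precisely,
\[
\E\langle\xi,Q_t-R_t\rangle=hC_t-\frac{h^2}2\Big(\E\langle\nabla V(Q_t),Q_t-R_t\rangle+\gamma_tC_t\Big)+o(h^2).
\]
Insert these expansions and Lemma~\ref{lem:girsanov} into Proposition~\ref{prop:step}, with $Q=Q_t$ and $\nu=\rho_{t+h}$. We find that
\[
D_h(t):=\frac2{h^2}\big(w_{t+h}-w_t-hC_t\big)
\]
is bounded above, uniformly in $h$ and locally uniformly in $t$. By lower semicontinuity of $\Ent$, we also find
\[
\limsup_{h\downarrow0}D_h(t)\le2K_t-\gamma_tC_t+\Ent(\pi)-\Ent(\rho_t)-\E\langle\nabla V(Q_t),Q_t-R_t\rangle\le G_t.
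\]
The last step uses $\langle\nabla V(q),q-y\rangle\ge V(q)-V(y)+\frac\sigma2\|q-y\|^2$ and \eqref{eq:free}.

\emph{Integration in time.} Let $0\le\phi\in C_c^\infty((\tau,\infty))$. Since $C=\dot w$ almost everywhere, Fatou's lemma gives
\[
\int w\ddot\phi\dd t=\lim_{h\downarrow0}\int w_t\,\frac{2}{h^2}\big(\phi_{t-h}-\phi_t+h\dot\phi_t\big)\dd t=\lim_{h\downarrow0}\int\phi\,D_h\dd t\le\int\phi\,G\dd t.
\]
So the continuous function $t\mapsto w_t-\int_\tau^t\int_\tau^sG_u\dd u\dd s$ is concave on $[\tau,\infty)$. By \eqref{eq:touch}, $C_t-\int_\tau^tG_u\dd u$ is a supergradient of this function at every $t\ge\tau$, including $t=\tau$. Supergradients of a concave function are non-increasing in $t$, which is the assertion $\dot C\le G$.
\end{proof}

\subsection{Overall convergence result}\label{sec:final}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass}, suppose that a positive function $c\in C^1([\tau,\infty))$ satisfies
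\begin{equation}\label{eq:schedule}
\gamma=2c+\dot c/c,\qquad 0\le2\dot c+c^2\le\sigma.
\end{equation}
Put $A_t=\exp\int_\tau^tc_s\dd s$ and $\Pi_t(\dd q,\dd p)=\pi(\dd q)\,\N\big(c_t(r_t(q)-q),I_d\big)(\dd p)$. Then
\[
\KL(\rho_t\|\pi)\le\KL(\mu_t\|\Pi_t)\le A_t^{-1}\KL(\mu_\tau\|\Pi_\tau),\qquad t\ge\tau.
\]
\end{theorem}

\begin{proof}
The first inequality holds because $\Pi_t$ has position marginal $\pi$. Expanding the square in the Gaussian density gives
\begin{equation}\label{eq:lyap}
\Lambda_t:=\KL(\mu_t\|\Pi_t)=H_t+c_tC_t+c_t^2w_t.
\end{equation}
The last two terms are finite. If $H_\tau=\infty$, there is thus nothing more to prove. Otherwise, Lemma~\ref{lem:diss} and Proposition~\ref{prop:second} provide the three relations \eqref{eq:three}. Using $H=S+K$, we obtain
\begin{align*}
\frac{\dd}{\dd t}(A\Lambda)
&\le A\Big[-2\gamma K+\dot cC+c(2K-S-\gamma C-\sigma w)+2c\dot cw+c^2C+c(S+K+cC+c^2w)\Big]\\
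&=A\Big[(3c-2\gamma)K+(\dot c+2c^2-\gamma c)C+c(2\dot c+c^2-\sigma)w\Big].
\end{align*}
By \eqref{eq:schedule}, the coefficient of $C$ vanishes, that of $w$ is non-positive, and $3c-2\gamma=-(2\dot c+c^2)/c\le0$. As $K,w\ge0$, the function $A\Lambda$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sc} and~\ref{thm:c} and Corollary~\ref{cor}]
For Theorem~\ref{thm:sc}, take $\tau=0$ and $c_t=\sqrt\sigma$. Then $2\dot c+c^2=\sigma$, $2c+\dot c/c=2\sqrt\sigma$ and $A_t=e^{\sqrt\sigma t}$. For Theorem~\ref{thm:c}, take $\sigma=0$ and $c_t=2/t$. Then $2\dot c+c^2=0$, $2c+\dot c/c=3/t$ and $A_t=t^2/\tau^2$. In the setting of the corollary, $K_\tau=C_\tau=0$, so \eqref{eq:lyap} gives $\Lambda_\tau=\KL(\rho_\tau\|\pi)+\frac12c_\tau^2\W^2(\rho_\tau,\pi)$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:diss}}

This is the standard computation, with truncations to justify it. By \eqref{eq:FP}, the ratio $f_t=\mu_t/\Pi$ solves
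\[
\partial_tf+\mathcal Tf=\gamma\mathcal Lf,\qquad\mathcal T=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad\mathcal L=\Delta_p-p\cdot\nabla_p.
\]
Against compactly supported test functions, $\mathcal T$ is antisymmetric and $\mathcal L$ is symmetric in $L^2(\Pi)$. For $\delta\in(0,1]$, let
\[
\eta(z)=z\ln\frac{z}{1+\delta z},\qquad\text{so that}\qquad\eta''(z)=\frac1{z(1+\delta z)^2},\qquad\sup_{z>0}\frac{|\eta(z)|}{1+z}<\infty.
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_n=\chi\big((V(q)+\frac12\|p\|^2)/n\big)$. Then $\chi_n$ has compact support, $\mathcal T\chi_n=0$, and $|\mathcal L\chi_n|\le M(1+\|p\|^2)/n$ for a constant $M$. Integrating
\[
(\partial_t+\mathcal T)\eta(f)=\gamma\mathcal L\eta(f)-\gamma\eta''(f)\|\nabla_pf\|^2
\]
against $\chi_n\Pi$ gives, for $\tau\le s\le t$,
\[
\Big[\int\chi_n\eta(f_u)\dd\Pi\Big]_{u=s}^{u=t}+\int_s^t\gamma_u\int\chi_n\eta''(f_u)\|\nabla_pf_u\|^2\dd\Pi\dd u=\int_s^t\gamma_u\int\eta(f_u)\mathcal L\chi_n\dd\Pi\dd u.
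\]
The right-hand side is $O(1/n)$ by Assumption~\ref{ass}~i). Let $n\to\infty$, using dominated convergence in the first term and Fatou's lemma in the second. Then let $\delta\downarrow0$. Since $\eta(z)\uparrow z\ln z$ and $\eta''(z)\uparrow1/z$, monotone convergence yields
\[
H_t+\int_s^t\gamma_u\int\|\nabla_p\ln f_u\|^2\dd\mu_u\dd u\le H_s.
\]
Applying (F4) to the conditional law of $P_u$ given $Q_u$ shows that the inner integral is at least $2K_u$. \qed

\end{document}
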